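\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[subsubsection]{Conjecture}
\newtheorem{question}[subsubsection]{Question}

\title{Beyond planes in Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inequalities between Schatten-$p$ norms of real linear combinations of two matrices can be tested on scalars. Hein\"avaara asked whether, for $m \geq 3$ matrices, they can be tested on matrices of bounded size. We show that bounded size is never enough unless $m \leq 2$, $p = 2$ or $(p, m) = (4, 3)$, the three cases of Hilbert's theorem on sums of squares. For spaces of Hermitian matrices containing the identity we prove the converse, with $2 \times 2$ matrices sufficing in the last case. When $p$ is not an even integer we compute the exact size that such a space requires. In dimension three it is the largest degree of a component of the determinantal curve.
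\end{abstract}

\maketitle

\section{Introduction}

Fix $1 \leq p < \infty$. We write $\Sch_{p}$ for the Banach space of compact operators $A$ on complex $\ell_{2}$ with
\begin{align*}
    \|A\|_{p} = \left(\tr |A|^{p}\right)^{1/p} < \infty,
\end{align*}
and $\Sch_{p}^{k}$ for the complex $k \times k$ matrices with this norm. All subspaces, dimensions and linear maps are real.

Every plane in $\Sch_{p}$ is isometric to a subspace of $L_{p}$. Hein\"avaara proved this for $p = 3$ and $p = 4$ in \cite{planes}, and for all $p$ in \cite{tjsm}. Norm inequalities for two matrices thus reduce to the commutative case; the best known instance is Hanner's inequality for $\Sch_{p}$, which had been conjectured in \cite{bcl}. For three matrices and $p \neq 2$ the reduction fails, already on the space of real symmetric $2 \times 2$ matrices \cite{planes}.

One may still hope for a reduction to \emph{small} matrices. Following \cite{planes}, define the \emph{$p$-width} $w_{p}(X)$ of a finite-dimensional subspace $X \subset \Sch_{p}$ as the least $k$ such that $X$ embeds into $(\bigoplus_{i = 1}^{\infty} \Sch_{p}^{k})_{p}$ with distortion arbitrarily close to $1$. If there is no such $k$, the width is infinite. Width $1$ means that $X$ embeds isometrically into $L_{p}$. In general, $w_{p}(X) \leq k$ means that $X$ inherits from $k \times k$ matrices all linear inequalities between $p$-th powers of norms (Lemma \ref{lem:repr}). It was asked in \cite{planes} whether there are $p \neq 2$ and $m \geq 3$ for which the $m$-dimensional subspaces of $\Sch_{p}$ have bounded width.

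Say that $(p, m)$ is \emph{on Hilbert's list} if
\begin{align*}
    m \leq 2, \qquad \text{or} \qquad p = 2, \qquad \text{or} \qquad (p, m) = (4, 3).
\end{align*}
For even $p$ these are exactly the cases in which all non-negative forms of degree $p$ in $m$ variables are sums of squares \cite{hilbert}. Call a space of Hermitian matrices \emph{unital} if it contains the identity matrix. Our main theorem answers the question in the negative for every pair off the list.

\begin{thm}\label{thm:main}
    Suppose that $(p, m)$ is not on Hilbert's list. Then for every $n \geq 1$ there is an $m$-dimensional unital space of real symmetric matrices whose $p$-width is exactly $n$.
\end{thm}

In terms of inequalities, each increase of the matrix size changes what is true.

\begin{cor}\label{cor:ineq}
    Let $p \neq 2$, and let $m = 3$ if $p \neq 4$ and $m = 4$ if $p = 4$. For every $k \geq 1$ there are finitely many real numbers $c_{j}$ and $v_{j, i}$ such that
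    \begin{align*}
        \sum_{j} c_{j} \left\| v_{j, 1} M_{1} + \dots + v_{j, m} M_{m} \right\|_{p}^{p} \geq 0
    \end{align*}
    holds for all complex $k \times k$ matrices $M_{1}, \dots, M_{m}$, but fails for some real symmetric $(k + 1) \times (k + 1)$ matrices.
\end{cor}

The pair $(4, 3)$ behaves differently.

\begin{thm}\label{thm:quartic}
    Every three-dimensional unital subspace of $\Sch_{4}$ embeds isometrically into a finite $\ell_{4}$-sum of copies of the real symmetric $2 \times 2$ matrices.
\end{thm}

Together with the results on planes, the two theorems give a full classification for unital spaces.

\begin{cor}\label{cor:list}
    The supremum of $w_{p}(X)$ over $m$-dimensional unital spaces $X$ is $1$ if $m \leq 2$ or $p = 2$, it is $2$ if $(p, m) = (4, 3)$, and it is infinite in all other cases.
\end{cor}

We have not been able to remove the word ``unital'' from Theorem \ref{thm:quartic}. So one case of the original question stays open, that of general three-dimensional subspaces of $\Sch_{4}$.

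When $p$ is not an even integer, the width of a unital space turns out to be an algebraic invariant which does not depend on $p$. For a tuple of matrices $A = (A_{1}, \dots, A_{d})$ and $x \in \R^{d}$ put $A(x) = \sum_{i} x_{i} A_{i}$. By a \emph{Hermitian determinant of size $k$} we mean a polynomial $\det(t I + B(x))$, where $B_{1}, \dots, B_{d}$ are Hermitian $k \times k$ matrices.

\begin{thm}\label{thm:formula}
    Let $A_{1}, \dots, A_{d}$ be Hermitian $n \times n$ matrices, and put
    \begin{align*}
        X = \spn\{I, A_{1}, \dots, A_{d}\}, \qquad h(t, x) = \det(t I + A(x)).
    \end{align*}
    Assume that $p$ is not an even integer, or that $p \geq 2 n$. Then $w_{p}(X)$ is the least $k$ such that some positive power of $h$ is a product of Hermitian determinants of size at most $k$. For $d = 2$ it equals the largest degree of an irreducible factor of $h$ in $\R[t, x_{1}, x_{2}]$.
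\end{thm}

\begin{cor}\label{cor:infinite}
    If $p$ is not an even integer, then $\Sch_{p}$ has a three-dimensional subspace of infinite width.
\end{cor}

The closest earlier lower bound that we know is due to Regev and Vidick \cite{rv}. They used $d$ anticommuting symmetries to find $2 d + 2$ points in $\Sch_{1}$ whose almost isometric embeddings need matrices of size exponential in $d$. There the dimension of the span grows with the matrix size, whereas here it stays equal to three or four. Recent work on isometric questions for Schatten classes treats planes \cite{prt} or embeddings of one Schatten class into another \cite{cps}.

Our lower bounds are deduced from the positive result for planes. The measure constructed in \cite{tjsm} represents a plane for all exponents at once. This lets us carry information from the exponent $p$ to the trace norm, where equality in the triangle inequality forces matrices to commute, a mechanism also used in \cite{rv}. We then apply this to matrices with small spectra and scalar sum. These matrices, and the reflections that produce them, come from the work of Kruglyak, Rabanovich and Samo\u{\i}lenko on sums of projections \cite{krs} and its extension to star-shaped graphs \cite{kr}. Sums of projections were used in a similar spirit in \cite{mps}, to certify large dimension with a fixed number of quantum measurements. Theorem \ref{thm:quartic} has a separate, variational proof. It uses the fact, familiar from Horn's problem \cite{knutson}, that the eigenvalues of an irreducible triple of matrices with zero sum can be perturbed freely, subject only to the trace condition.

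The proofs are in Section \ref{sec:proofs}. In Section \ref{sec:discussion} we compare Theorem \ref{thm:quartic} with work of Burgdorf and Klep \cite{bk} and state what remains open.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}

We use three known results. The first is a consequence of the existence of tracial joint spectral measures.

\begin{thm}[Hein\"avaara \cite{tjsm}]\label{thm:tjsm}
    For any complex $k \times k$ matrices $D, T$ there is a positive measure $\mu_{D, T}$ on $\R^{2} \setminus \{0\}$ such that
    \begin{align*}
        \|x D + y T\|_{r}^{r} = r (r + 1) \int |x a + y b|^{r} \, d\mu_{D, T}(a, b)
    \end{align*}
    for all $x, y \in \R$ and all $r > 0$.
\end{thm}

The theorem is proved in \cite{tjsm} for Hermitian matrices. In general one takes half of the measure of the pair $\left[\begin{smallmatrix} 0 & D \\ D^{*} & 0 \end{smallmatrix}\right]$, $\left[\begin{smallmatrix} 0 & T \\ T^{*} & 0 \end{smallmatrix}\right]$.

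\begin{thm}[see \cite{neyman, koldobskii}]\label{thm:unique}
    If $p$ is not an even integer, then an even finite signed measure $\sigma$ on the unit circle is determined by the function $(x, y) \mapsto \int |x a + y b|^{p} \, d\sigma(a, b)$.
\end{thm}

By the Hahn--Banach theorem, the functions $|x a + y b|^{p}$ then span a dense subspace of the even continuous functions on the circle.

\begin{thm}[Helton--Vinnikov \cite{hv}, see also \cite{lpr}]\label{thm:hv}
    Let $f(t, x_{1}, x_{2})$ be a real form of degree $r$ which is monic of degree $r$ in $t$, and has only real roots in $t$ for every $x \in \R^{2}$. Then $f = \det(t I + x_{1} B_{1} + x_{2} B_{2})$ for some real symmetric $r \times r$ matrices $B_{1}, B_{2}$.
\end{thm}

We also need a standard reformulation of width. Let $\Omega_{k}$ be the compact set of $m$-tuples $M$ of complex $k \times k$ matrices with $\sum_{i} \|M_{i}\|_{p}^{p} = 1$. For any $m$-tuple $M$ in $\Sch_{p}$ put $N_{M}(v) = \|M(v)\|_{p}^{p}$, where $v \in \R^{m}$.

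\begin{lem}\label{lem:repr}
    Let $X \subset \Sch_{p}$ be spanned by an $m$-tuple $A$. The following are equivalent.
    \begin{enumerate}[(i)]
        \item $w_{p}(X) \leq k$.
        \item $N_{A} = \int N_{M} \, d\kappa(M)$ for a finite positive measure $\kappa$ on $\Omega_{k}$.
        \item Every finite inequality $\sum_{j} c_{j} N_{M}(v_{j}) \geq 0$ which holds for all $M \in \Omega_{k}$ also holds for $M = A$.
    \end{enumerate}
\end{lem}
\begin{proof}
    Let $\mathcal{C}$ be the cone of all integrals as in (ii), viewed inside $C(S^{m - 1})$. The mass of $\kappa$ is the sum of the values of the integral at the basis vectors $e_{1}, \dots, e_{m}$. Hence $\mathcal{C}$ is closed, by weak$^{*}$ compactness. An embedding as in (i) approximates $N_{A}$ by sums of functions $N_{M}$, so (i) implies (ii). Conversely, approximating $\kappa$ by finitely supported measures, and restricting to a subtuple of $A$ which is a basis of $X$, gives the embeddings in (i).

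    Clearly (ii) implies (iii). If $N_{A} \notin \mathcal{C}$, there is a signed measure $\sigma$ on $S^{m - 1}$ with $\sigma(N_{A}) < 0 \leq \sigma(N_{M})$ for all $M \in \Omega_{k}$. Adding $\varepsilon \sum_{i} \delta_{e_{i}}$ for small $\varepsilon > 0$, we may assume that $\sigma(N_{A}) < 0$ and $\sigma(N_{M}) \geq \varepsilon$. The functions involved are equicontinuous, so a finitely supported approximation of $\sigma$ violates (iii).
\end{proof}

\subsection{Rigid planes}

The representation in Lemma \ref{lem:repr}(ii) is far from unique in general. We show that a commutative plane with a small spectrum can only be represented by commutative planes with the same spectrum. The starting point is an observation on the trace norm.

\begin{lem}\label{lem:flat}
    Suppose that $s \mapsto \|E + s F\|_{1}$ is affine on an open interval $J$. If $W$ is unitary and $W (E + s F) \geq 0$ for one $s \in J$, then $W (E + s F) \geq 0$ for all $s \in J$.
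\end{lem}
\begin{proof}
    The function $\|E + s F\|_{1} - \Re \tr W (E + s F)$ is affine and non-negative on $J$ and has a zero there, so it vanishes on $J$. A matrix $G$ with $\Re \tr G = \|G\|_{1}$ is positive semidefinite.
\end{proof}

\begin{lem}\label{lem:rigid}
    Let $\Lambda \subset \R$ be compact and countable. Assume that $p$ is not an even integer, or that $\Lambda$ has at most $p/2$ points. Let $\kappa$ be a finite positive measure on $\Omega_{k}$, and let $D = M(u)$ and $T = M(v)$ for fixed $u, v \in \R^{m}$. Suppose that
    \begin{align}\label{eq:plane}
        \int \|x D + y T\|_{p}^{p} \, d\kappa(M) = \int_{\Lambda} |x + y \lambda|^{p} \, d\nu(\lambda) \qquad (x, y \in \R)
    \end{align}
    for a finite positive measure $\nu$. Fix $M \in \supp \kappa$, let $H$ be the range of $|D|$, and let $W$ be any unitary with $W D = |D|$. Then
    \begin{align*}
        W T = |D| Y,
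    \end{align*}
    where $Y$ is a Hermitian operator on $H$, extended by zero, which commutes with $|D|$ and whose spectrum on $H$ lies in $\Lambda$.
\end{lem}
\begin{proof}
    Let $\Gamma \subset \R^{2}$ be the union of the lines $b = \lambda a$, $\lambda \in \Lambda$. We first show that $\mu_{D, T}$ is carried by $\Gamma$.

    Let $V$ be the closed linear span of the functions $|x a + y b|^{p}$, among even continuous $p$-homogeneous functions of $(a, b)$ with the supremum norm on the unit circle. There is $\varphi \in V$ which is non-negative and vanishes exactly on $\Gamma$. If $p$ is not an even integer, this follows from Theorem \ref{thm:unique}. If $p$ is even, then $V$ contains all forms of degree $p$, and we take
    \begin{align*}
        \varphi(a, b) = (a^{2} + b^{2})^{p/2 - |\Lambda|} \prod_{\lambda \in \Lambda} (b - \lambda a)^{2}.
    \end{align*}
    Put $\Phi(M) = p (p + 1) \int \varphi \, d\mu_{D, T} \geq 0$. By Theorem \ref{thm:tjsm}, $\int (a^{2} + b^{2})^{p/2} \, d\mu_{D, T}$ is bounded on $\Omega_{k}$. So $\Phi$ is a uniform limit of linear combinations of the functions $\|x D + y T\|_{p}^{p}$. It is therefore continuous, and \eqref{eq:plane} gives
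    \begin{align*}
        \int \Phi \, d\kappa = \int_{\Lambda} \varphi(1, \lambda) \, d\nu(\lambda) = 0.
    \end{align*}
    Thus $\Phi$ vanishes on $\supp \kappa$, as required.

    Now fix $M \in \supp \kappa$ and apply Theorem \ref{thm:tjsm} with $r = 1$. We get a finite positive measure $\nu_{1}$ on $\Lambda$ with
    \begin{align*}
        \|x D + y T\|_{1} = \int_{\Lambda} |x + y \lambda| \, d\nu_{1}(\lambda).
    \end{align*}
    In particular, $y \mapsto \|D + y T\|_{1}$ is affine near $0$, and $t \mapsto \|T - t D\|_{1}$ is affine near every point outside $\Lambda$. By Lemma \ref{lem:flat}, $|D| \pm \varepsilon W T \geq 0$ for small $\varepsilon > 0$. So $W T$ is Hermitian and vanishes on the kernel of $|D|$. Replacing $(D, T)$ by the restriction of $(|D|, W T)$ to $H$, we may assume that $D$ is positive definite and $T$ is Hermitian.

    Split $H$ orthogonally into minimal subspaces invariant under $D$ and $T$. The function $\|T - t D\|_{1}$ is the sum of the corresponding convex functions for these subspaces, so each of them is affine near every point outside $\Lambda$. It now suffices to show that, when the pair $(D, T)$ is irreducible, $T = \lambda D$ for some $\lambda \in \Lambda$.

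    Let $t_{0} \notin \Lambda$, and choose a Hermitian unitary $U$ with $U (T - t_{0} D) \geq 0$. By Lemma \ref{lem:flat}, $U (T - t D)$ is Hermitian for all $t$ near $t_{0}$. Hence $U$ commutes with both $T$ and $D$, so $U = \pm I$ and $T - t_{0} D$ is semidefinite. Therefore $D^{-1/2} T D^{-1/2} - t_{0} I$ is semidefinite for a dense set of $t_{0}$, which forces $D^{-1/2} T D^{-1/2} = \lambda I$ for some $\lambda \in \R$. Finally, $\|T - t D\|_{1} = |\lambda - t| \tr D$ is not affine near $\lambda$, so $\lambda \in \Lambda$.
\end{proof}

Note that $W$ and $H$ depend only on $D$. When the lemma is applied to several planes through the same vector $u$, the operators $Y$ act on the same space and depend linearly on $T$.

\subsection{Proof of Theorem \ref{thm:main}}

We need matrices with small integer spectra whose sum is a scalar with a large denominator. The construction is a special case of those in \cite{krs, kr}. We include it in order to keep track of the size.

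\begin{lem}\label{lem:complement}
    Let $A_{1}, \dots, A_{r}$ be real positive semidefinite $n \times n$ matrices with $\sum_{i} A_{i} = \gamma I$, whose eigenvalues are all less than $\gamma$. Then there are real positive semidefinite matrices $B_{1}, \dots, B_{r}$ of size $\sum_{i} \rank A_{i} - n$ with $\sum_{i} B_{i} = \gamma I$, such that the non-zero eigenvalues of $B_{i}$ are the numbers $\gamma - \alpha$, where $\alpha$ runs over the non-zero eigenvalues of $A_{i}$ with multiplicity.
\end{lem}
\begin{proof}
    Write $A_{i} = V_{i}^{*} V_{i}$, where $V_{i}$ has $\rank A_{i}$ rows, and stack the $V_{i}$ into one matrix $V$. Since $V^{*} V = \gamma I$, the matrix $V V^{*}/\gamma$ is a projection of rank $n$. Write $\gamma I - V V^{*} = U U^{*}$, where $U$ has $\sum_{i} \rank A_{i} - n$ columns and $U^{*} U = \gamma I$. Split $U$ into blocks of rows $U_{i}$ in the same way as $V$, and put $B_{i} = U_{i}^{*} U_{i}$. Then $\sum_{i} B_{i} = \gamma I$, and $U_{i} U_{i}^{*} = \gamma I - V_{i} V_{i}^{*}$ gives the eigenvalues.
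\end{proof}

\begin{lem}\label{lem:examples}
    For every $n \geq 1$ there are real symmetric $n \times n$ matrices
    \begin{enumerate}[(a)]
        \item $A_{1}, A_{2}, A_{3}$ with spectra in $\{0, 1, 2\}$ and sum $(3 + 1/n) I$;
        \item $A_{1}, A_{2}, A_{3}, A_{4}$ with spectra in $\{0, 1\}$ and sum $(2 + 1/n) I$.
    \end{enumerate}
\end{lem}
\begin{proof}
    For $n = 1$ take $(2, 2, 0)$ and $(1, 1, 1, 0)$. We pass from $n$ to $n + 1$, writing $\delta = 1/n$.

    (a) Let $r_{j}$ be the total multiplicity of the eigenvalue $j$ in $A_{1}, A_{2}, A_{3}$. Then $r_{0} + r_{1} + r_{2} = 3 n$, and taking traces gives $r_{2} = r_{0} + 1$. Lemma \ref{lem:complement} yields matrices $B_{i}$ of size $n' = 2 n - r_{0}$ with spectra in $\{0, 1 + \delta, 2 + \delta\}$ and sum $(3 + \delta) I$. The eigenvalue $2 + \delta$ has total multiplicity $r_{1}$.

    The matrices $(2 + \delta) I - B_{i}$ have spectra in $\{0, 1, 2 + \delta\}$, sum $(3 + 2 \delta) I$ and total rank $3 n' - r_{1}$. A second application of Lemma \ref{lem:complement} yields matrices $C_{i}$ with spectra in $\{0, 1 + \delta, 2 + 2 \delta\}$, sum $(3 + 2 \delta) I$, and size
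    \begin{align*}
        2 n' - r_{1} = 4 n - 2 r_{0} - r_{1} = n + r_{2} - r_{0} = n + 1.
    \end{align*}
    The matrices $2 I - C_{i}/(1 + \delta)$ have spectra in $\{0, 1, 2\}$, and their sum is the scalar
    \begin{align*}
        6 - \frac{3 + 2 \delta}{1 + \delta} = 3 + \frac{1}{n + 1}.
    \end{align*}

    (b) The four projections have total rank $2 n + 1$. Lemma \ref{lem:complement} yields matrices $B_{i}$ of size $n + 1$ with spectra in $\{0, 1 + \delta\}$ and sum $(2 + \delta) I$. The projections $I - B_{i}/(1 + \delta)$ have sum $4 - (2 + \delta)/(1 + \delta) = 2 + 1/(n + 1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    If $p \neq 4$, take the matrices of Lemma \ref{lem:examples}(a), and put $r = 3$, $\gamma = 3 + 1/n$ and $\Lambda = \{0, 1, 2\}$. If $p = 4$, take those of Lemma \ref{lem:examples}(b), and put $r = 4$, $\gamma = 2 + 1/n$ and $\Lambda = \{0, 1\}$. Since $(p, m)$ is not on Hilbert's list, we have $m \geq r$, and $\Lambda$ satisfies the assumption of Lemma \ref{lem:rigid}. Let
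    \begin{align*}
        X_{n} = \spn\{I, A_{1}, \dots, A_{r - 1}\}.
    \end{align*}
    This space contains $A_{r}$, and clearly $w_{p}(X_{n}) \leq n$.

    Suppose that $w_{p}(X_{n}) \leq k$. Let $\kappa$ be the measure from Lemma \ref{lem:repr}, on tuples $M = (M_{0}, \dots, M_{r - 1})$, where $M_{0}$ corresponds to $I$. Put $M_{r} = \gamma M_{0} - M_{1} - \dots - M_{r - 1}$. For each $1 \leq i \leq r$ we have
    \begin{align*}
        \int \|x M_{0} + y M_{i}\|_{p}^{p} \, d\kappa(M) = \tr |x I + y A_{i}|^{p},
    \end{align*}
    which has the form \eqref{eq:plane}. Fix $M \in \supp \kappa$ and a unitary $W$ with $W M_{0} = |M_{0}|$. By Lemma \ref{lem:rigid}, $W M_{i} = |M_{0}| Y_{i}$, where the $Y_{i}$ are Hermitian operators with integer eigenvalues on the range $H$ of $|M_{0}|$. The space $H$ is non-zero, for otherwise all $M_{i}$ would vanish. Moreover,
    \begin{align*}
        Y_{1} + \dots + Y_{r} = \gamma I_{H}.
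    \end{align*}
    Taking traces shows that $\gamma \dim H$ is an integer. So $n$ divides $\dim H$, and $k \geq \dim H \geq n$. Thus $w_{p}(X_{n}) = n$.

    Finally, the $\ell_{p}$-sum of $X_{n}$ and the diagonal matrices of size $m - \dim X_{n}$ is an $m$-dimensional unital space of width $n$.
\end{proof}

Corollary \ref{cor:ineq} follows by applying Lemma \ref{lem:repr}(iii) to the tuple spanning $X_{k + 1}$.

\subsection{Proofs of Theorem \ref{thm:formula} and Corollary \ref{cor:infinite}}

In this subsection all polynomials $g(t, x)$ are homogeneous and monic in $t$, with only real roots in $t$ for real $x$. Writing $g(t, x) = \prod_{j} (t + \lambda_{j}(x))$, put
\begin{align*}
    \mathcal{N}_{g}(t, x) = \sum_{j} |t + \lambda_{j}(x)|^{p}.
\end{align*}
Then $\mathcal{N}_{g g'} = \mathcal{N}_{g} + \mathcal{N}_{g'}$, and $\mathcal{N}_{g}(t, x) = \|t I + B(x)\|_{p}^{p}$ when $g = \det(t I + B(x))$. The remainder of a division by $g$ in the variable $t$ is a polynomial in $(t, x)$. Hence, if $g(\cdot, x)$ divides $G(\cdot, x)$ for all $x$ in a non-empty open set, then $g$ divides $G$.

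\begin{proof}[Proof of Theorem \ref{thm:formula}]
    If $h^{e}$ is a product of Hermitian determinants $g_{j}$ of size at most $k$, then $e \mathcal{N}_{h} = \sum_{j} \mathcal{N}_{g_{j}}$, and so $w_{p}(X) \leq k$.

    Conversely, let $w_{p}(X) \leq k$, and take $\kappa$ as in Lemma \ref{lem:repr}, on tuples $M = (M_{0}, \dots, M_{d})$. For every $x \in \R^{d}$, Lemma \ref{lem:rigid} applies to $D = M_{0}$ and $T = \sum_{i \geq 1} x_{i} M_{i}$, with $\Lambda$ the spectrum of $A(x)$. So for $M \in \supp \kappa$ we have $W M_{i} = |M_{0}| Y_{i}$, where the $Y_{i}$ are Hermitian and commute with $|M_{0}|$, and where the spectrum of $Y(x)$ on $H$ lies in that of $A(x)$ for all $x$. For each positive eigenvalue $s$ of $|M_{0}|$, let $g_{s}$ be the determinant of $t I + Y(x)$ on the corresponding eigenspace. Then
    \begin{align}\label{eq:fibre}
        N_{M} = \sum_{s} s^{p} \mathcal{N}_{g_{s}}.
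    \end{align}
    Each $g_{s}$ is a Hermitian determinant of size at most $k$, and divides $h^{k}$.

    Only finitely many Hermitian determinants $g_{1}, \dots, g_{J}$ of size at most $k$ divide $h^{k}$. The cone generated by $\mathcal{N}_{g_{1}}, \dots, \mathcal{N}_{g_{J}}$ is closed, so integrating \eqref{eq:fibre} gives
    \begin{align}\label{eq:weights}
        \mathcal{N}_{h} = \sum_{j} c_{j} \mathcal{N}_{g_{j}}, \qquad c_{j} \geq 0.
    \end{align}
    Factor $h = \prod_{l} f_{l}^{e_{l}}$ and $g_{j} = \prod_{l} f_{l}^{e_{j, l}}$ into distinct real irreducible polynomials $f_{l}$. For generic $x$ the polynomial $\prod_{l} f_{l}(\cdot, x)$ has simple roots, at most $n$ of them. The functions $t \mapsto |t + \lambda|^{p}$ belonging to these roots are linearly independent. If $p$ is not an even integer, this is because they are singular at different points. If $p \geq 2 n$ is even, it follows from Vandermonde's determinant. So the $\mathcal{N}_{f_{l}}$ are linearly independent, and \eqref{eq:weights} says that $e_{l} = \sum_{j} c_{j} e_{j, l}$ for all $l$. This system has integer coefficients and a non-negative solution, hence a non-negative rational solution. Clearing denominators writes a power of $h$ as a product of the $g_{j}$.

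    Now let $d = 2$. In any such product each $f_{l}$ divides some factor, so $w_{p}(X) \geq \deg f_{l}$. By Theorem \ref{thm:hv}, each $f_{l}$ is itself a Hermitian determinant of size $\deg f_{l}$. Thus $w_{p}(X) = \max_{l} \deg f_{l}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
    Let $B^{(n)} = (A_{1}/n, A_{2}/n)$, where $A_{1}, A_{2}$ are the $n \times n$ matrices of Lemma \ref{lem:examples}(a), and let $h_{n} = \det(t I + B^{(n)}(x))$. Since $X_{n}$ has width $n$, Theorem \ref{thm:formula} shows that $h_{n}$ is irreducible of degree $n$. Put $G_{j} = t h_{1} \cdots h_{j}$. Let $X$ consist of the operators $\bigoplus_{n} 2^{-n} (t I + B^{(n)}(x))$. The $p$-th power of its norm is
    \begin{align*}
        \mathcal{N} = \sum_{n} 2^{-n p} \mathcal{N}_{h_{n}}.
    \end{align*}
    For each $x$, the eigenvalues of all the matrices $B^{(n)}(x)$ together with $0$ form a compact countable set.

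    Suppose that $w_{p}(X) \leq k$. Lemma \ref{lem:rigid} again gives \eqref{eq:fibre}, and now for each $x$ the polynomial $g_{s}(\cdot, x)$ divides $G_{j}(\cdot, x)^{k}$ for some $j$. By Baire's theorem one $j$ works on a non-empty open set of $x$, so $g_{s}$ divides $G_{j}^{k}$. Since $\deg g_{s} \leq k$, it divides $G_{k}^{k}$. As before, $\mathcal{N}$ is then a finite combination of functions $\mathcal{N}_{g}$ with $g$ dividing $G_{k}^{k}$. By Theorem \ref{thm:unique}, for every $x$ all roots of $h_{k + 1}(\cdot, x)$ are roots of $G_{k}(\cdot, x)$. So $h_{k + 1}$ divides a power of $G_{k}$, which contradicts its irreducibility.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quartic}}

For Hermitian matrices $A, B$ of the same size put
\begin{align*}
    F_{A, B}(t, x, y) = \tr (t I + x A + y B)^{4}.
\end{align*}
This is an element of the $15$-dimensional space $\mathcal{Q}$ of real ternary quartic forms. Let $\mathcal{C} \subset \mathcal{Q}$ be the convex cone generated by the forms $\tr (t M_{0} + x M_{1} + y M_{2})^{4}$, with $M_{0}, M_{1}, M_{2}$ real symmetric $2 \times 2$ matrices. The convex hull of the generators with $\sum_{i} \|M_{i}\|_{4}^{4} = 1$ is a compact base of $\mathcal{C}$, so $\mathcal{C}$ is closed. We must show that $F_{A, B} \in \mathcal{C}$ for all $A, B$.

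Suppose not. Then there is a linear functional $L$ on $\mathcal{Q}$ which is strictly positive on $\mathcal{C} \setminus \{0\}$, while
\begin{align*}
    f(A, B) := L(F_{A, B})
\end{align*}
is negative for some pair $(A, B)$. These conditions on $L$ are open. We first perturb $L$ so that $f$ takes a simple form.

\begin{lem}\label{lem:ridge}
    For $L$ in a dense subset of $\mathcal{Q}^{*}$, one of the following holds for all Hermitian $A, B$.
    \begin{enumerate}[(a)]
        \item $f(A, B) = \sum_{i = 1}^{3} \tr q_{i}(\ell_{i}(A, B))$. Here the $q_{i}$ are real polynomials of degree $4$, and the $\ell_{i}$ are pairwise independent real linear forms with sum zero.
        \item $f(A, B) = \tr q(\Re T) + \Re \tr r(T)$, where $T = \ell(A, B)$ and $\Re T = (T + T^{*})/2$. Here $q$ is a real polynomial, $r$ is a complex polynomial of degree $4$, and $\ell$ is a complex linear form whose real and imaginary parts are independent.
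    \end{enumerate}
\end{lem}
\begin{proof}
    The formula $P(a, b) = L((t + a x + b y)^{4})$ identifies $\mathcal{Q}^{*}$ with the real polynomials $P$ of degree at most $4$. Extend this correspondence complex linearly. The polynomial $P = (\alpha a + \beta b)^{j}$ corresponds to $L(F) = \frac{j!}{4!} \partial_{t}^{4 - j} F(0, \alpha, \beta)$, for which $f(A, B) = \tr (\alpha A + \beta B)^{j}$. So if $P = \sum_{i} q_{i}(\ell_{i}(a, b))$, with complex linear forms $\ell_{i}$ and polynomials $q_{i}$ of degree at most $4$, then $f(A, B) = \sum_{i} \tr q_{i}(\ell_{i}(A, B))$.

    For a binary cubic form $g$, the equation $g(\partial_{a}, \partial_{b}) P = 0$ consists of three linear conditions on the four coefficients of $g$. Let $g_{P}$ be the real solution given by the signed $3 \times 3$ minors of this system. Its discriminant is a polynomial in $P$. This polynomial is not identically zero: for $P = a^{4} + b^{4} + a^{2} b - a b^{2}$ the system has rank three and is solved by $\partial_{a} \partial_{b} (\partial_{a} + \partial_{b})$. So for generic $P$ we have $g_{P}(\partial) = \partial_{v_{1}} \partial_{v_{2}} \partial_{v_{3}}$ with pairwise independent $v_{i} \in \C^{2}$. Choose non-zero linear forms $\ell_{i}$ with $\ell_{i}(v_{i}) = 0$. The kernel of $g_{P}(\partial)$ on forms of degree $j$ has dimension $\min(3, j + 1)$ and is spanned by $\ell_{1}^{j}, \ell_{2}^{j}, \ell_{3}^{j}$. Hence $P = \sum_{i} q_{i}(\ell_{i})$. For generic $P$ the quartic part of $P$ has non-zero catalecticant, so it is not a combination of two fourth powers. Then every $q_{i}$ has degree $4$.

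    As $g_{P}$ is real, we may take either all $\ell_{i}$ real, or $\ell_{1}$ real and $\ell_{3} = \overline{\ell_{2}}$. In the first case rescale the $\ell_{i}$ so that their sum is zero. In the second case multiply $\ell_{2}$ by a complex number so that $\ell_{1} = \Re \ell_{2}$. Taking real parts in $P = \sum_{i} q_{i}(\ell_{i})$ gives (a) or (b), and the remark on degrees applies to these decompositions too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
    Take $L$ as above, satisfying Lemma \ref{lem:ridge}. Let $n$ be the least size of Hermitian matrices on which $f$ takes a negative value. Two Hermitian $2 \times 2$ matrices become real in a common orthonormal basis, so $n \geq 3$.

    The part of $f$ of degree four in $(A, B)$ is $L(\tr (x A + y B)^{4})$. By Theorem \ref{thm:tjsm} the form $\tr (x A + y B)^{4}$ is an integral of fourth powers of linear forms, so it lies in $\mathcal{C}$. Hence this part of $f$ is positive for $(A, B) \neq 0$, and $f$ attains its minimum over $n \times n$ matrices at some pair $(A, B)$. The minimum is negative and $f$ is additive over direct sums. By the choice of $n$, the pair is irreducible, that is, only scalars commute with both $A$ and $B$.

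    \emph{Case (a).} The matrices $X_{i} = \ell_{i}(A, B)$ minimize $\sum_{i} \tr q_{i}(X_{i})$ among Hermitian triples with sum zero. The first order condition is
    \begin{align*}
        q_{1}'(X_{1}) = q_{2}'(X_{2}) = q_{3}'(X_{3}).
    \end{align*}
    This matrix commutes with every $X_{i}$, so it is a scalar $\zeta$. Replacing each $q_{i}(s)$ by $q_{i}(s) - \zeta s$ does not change $f$, so we may assume that $q_{i}'(X_{i}) = 0$.

    If $X$ is diagonal with entries $\lambda_{j}$, the second derivative of $\tr q(X + s Z)$ at $s = 0$ is $\sum_{j, l} [\lambda_{j}, \lambda_{l}]_{q'} |Z_{j, l}|^{2}$, where the bracket is the divided difference. When $q'(X) = 0$, only the terms with $\lambda_{j} = \lambda_{l}$ survive. Let $\mathcal{A}_{i}$ be the space of Hermitian matrices commuting with $X_{i}$, and let $E_{i}$ be the orthogonal projection onto it. The second order condition reads
    \begin{align}\label{eq:second}
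        \sum_{i = 1}^{3} \tr q_{i}''(X_{i}) (E_{i} Z_{i})^{2} \geq 0 \qquad \text{whenever } Z_{1} + Z_{2} + Z_{3} = 0.
    \end{align}
    By irreducibility $\bigcap_{i} \mathcal{A}_{i} = \R I$, so $\sum_{i} \mathcal{A}_{i}^{\perp}$ is the space of all traceless Hermitian matrices. Given $H_{i} \in \mathcal{A}_{i}$ with $\sum_{i} \tr H_{i} = 0$, we can therefore write $-\sum_{i} H_{i} = \sum_{i} K_{i}$ with $K_{i} \perp \mathcal{A}_{i}$, and use $Z_{i} = H_{i} + K_{i}$ in \eqref{eq:second}. We obtain
    \begin{align}\label{eq:free}
        \sum_{i = 1}^{3} \tr q_{i}''(X_{i}) H_{i}^{2} \geq 0 \qquad \text{whenever } H_{i} \in \mathcal{A}_{i} \text{ and } \sum_{i = 1}^{3} \tr H_{i} = 0.
    \end{align}

    If $X_{i}$ has more than two distinct eigenvalues, they are the three simple roots of the cubic $q_{i}'$, and $q_{i}''$ is negative at one of them. Suppose that this happens for two indices, say $1$ and $2$, and let $\Pi_{1}, \Pi_{2}$ be rank one projections onto corresponding eigenvectors. Then $(H_{1}, H_{2}, H_{3}) = (\Pi_{1}, -\Pi_{2}, 0)$ violates \eqref{eq:free}. So two of the $X_{i}$ have at most two eigenvalues each. These two matrices have the same span as $A$ and $B$, so $A$ and $B$ lie in the unital algebra generated by two orthogonal projections. An irreducible pair of projections acts on a space of dimension at most two \cite{halmos}. This contradicts $n \geq 3$.

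    \emph{Case (b).} The map $(A, B) \mapsto \ell(A, B)$ is a bijection from Hermitian pairs onto all complex $n \times n$ matrices. Let $T$ correspond to the minimizer, and let $\mathcal{H}$ be the complex hyperplane of matrices with the same trace as $T$. Consider the map
    \begin{align*}
        \Psi(T', U) = \Re(e^{U} T' e^{-U}) - \Re T,
    \end{align*}
    which sends $T' \in \mathcal{H}$ and a complex matrix $U$ to a traceless Hermitian matrix. Its derivative in $U$ at $(T, 0)$ is $U \mapsto \Re(U T - T U)$. A Hermitian matrix orthogonal to the range of this derivative commutes with $T$, hence also with $T^{*}$, and so is a scalar. Thus the derivative maps onto the traceless Hermitian matrices.

    By the implicit function theorem, every $T' \in \mathcal{H}$ close to $T$ is similar to a matrix with real part $\Re T$. At that matrix $f$ has the value $\tr q(\Re T) + \Re \tr r(T')$. By minimality, $\Re \tr r(T') \geq \Re \tr r(T)$ for all such $T'$. A holomorphic polynomial whose real part has a local minimum is constant, so $\tr r$ is constant on $\mathcal{H}$. Its leading term then shows that $\tr S^{4} = 0$ for all traceless $S$. This is false for $S = \operatorname{diag}(1, -1, 0, \dots, 0)$.

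    Both cases are impossible, so $F_{A, B} \in \mathcal{C}$ for all Hermitian $A, B$. Writing $F_{A, B}$ as a finite sum of generators of $\mathcal{C}$ gives the embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
    For $m \leq 2$ a unital space is commutative, and for $p = 2$ it is a Hilbert space, so the width is $1$. For $(p, m) = (4, 3)$ the upper bound is Theorem \ref{thm:quartic}. It is attained by the real symmetric $2 \times 2$ matrices, which contain the space $X_{2}$ of width $2$. The other cases are covered by Theorem \ref{thm:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{$p$ is not an even integer}

The lower bound in Theorem \ref{thm:formula} can exceed the degrees of the irreducible factors when $d > 2$. Let $A_{1}, \dots, A_{d}$ be anticommuting Hermitian unitaries with $d \geq 2$, so that $h$ is a power of $t^{2} - |x|^{2}$. If $\det(t I + B(x))$ divides a power of $h$, then $B(x)^{2} = |x|^{2} I$, and the $B_{i}$ are again anticommuting Hermitian unitaries. The width is therefore exactly $2^{\lfloor d/2 \rfloor}$. This is an isometric counterpart, for all such $p$, of the bound in \cite{rv}.

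\subsection{$p = 4$ and sums of squares}

In view of Hilbert's list, one would expect Theorem \ref{thm:quartic} to come from a sum-of-squares identity. Burgdorf and Klep \cite{bk} state that every polynomial of degree four in two non-commuting variables with non-negative trace is a sum of Hermitian squares and commutators, together with a reduction to $2 \times 2$ matrices which would imply Theorem \ref{thm:quartic}. We have not used their paper, because the following appears to contradict the statement about squares. Let
\begin{align*}
    g = (X^{2} - 1)^{2} + (Y^{2} - 1)^{2} + (X Y + Y X)^{2} + \tfrac{1}{2} (Y X Y - X).
\end{align*}
Take Hermitian $X, Y$ with $Y$ diagonal, and let $x_{j}, y_{j}$ be their diagonal entries. Keeping only diagonal entries in the three squares gives $\tr g(X, Y) \geq \sum_{j} \psi(x_{j}, y_{j})$, where
\begin{align*}
    \psi(x, y) = (x^{2} - 1)_{+}^{2} + (y^{2} - 1)^{2} + 4 x^{2} y^{2} + \tfrac{1}{2} x (y^{2} - 1).
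\end{align*}
If $y^{2} \geq 1/64$, then $\psi \geq 4 x^{2} y^{2} - x^{2}/16 \geq 0$. Otherwise $\psi \geq (x^{2} - 1)_{+}^{2} + 0.96 - |x|/2 > 0$. So $g$ has non-negative trace.

Suppose that $g = \sum_{j} g_{j}^{*} g_{j}$ modulo commutators. Comparing leading terms shows that the $g_{j}$ have degree at most two. Since $g$ has zero trace at a pair of anticommuting symmetries, each $g_{j}$ vanishes there, and so is a combination of $X^{2} - 1$, $Y^{2} - 1$ and $X Y + Y X$. Then $\tr g$ would be invariant under $(X, Y) \mapsto (-X, -Y)$, which it is not.

\subsection{Further questions}

Lemma \ref{lem:ridge} uses the identity matrix to turn $f$ into a sum of spectral functions, and we have no substitute for it in a general subspace. We nevertheless expect the last case to have a positive answer.

\begin{conj}
    Every three-dimensional subspace of $\Sch_{4}$ has width at most $2$.
\end{conj}

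Corollary \ref{cor:infinite} relies on Theorem \ref{thm:unique}, which fails for even exponents.

\begin{question}
    Let $p \geq 6$ be an even integer. Is there a three-dimensional subspace of $\Sch_{p}$ of infinite width?
\end{question}

\begin{thebibliography}{99}

\bibitem{bcl} K. Ball, E. A. Carlen and E. H. Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, \emph{Invent. Math.} 115 (1994), 463--482.

\bibitem{bk} S. Burgdorf and I. Klep, Trace-positive polynomials and the quartic tracial moment problem, \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 721--726.

\bibitem{cps} A. Chattopadhyay, C. Pradhan and A. Skripka, Isometric embeddability of Schatten classes revisited, arXiv:2603.07359 (2026).

\bibitem{halmos} P. R. Halmos, Two subspaces, \emph{Trans. Amer. Math. Soc.} 144 (1969), 381--389.

\bibitem{planes} O. Hein\"avaara, Planes in Schatten-$3$, arXiv preprint (2022).

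\bibitem{tjsm} O. Hein\"avaara, Tracial joint spectral measures, \emph{Invent. Math.} 239 (2025); arXiv:2310.03227.

\bibitem{hv} J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, \emph{Comm. Pure Appl. Math.} 60 (2007), 654--674.

\bibitem{hilbert} D. Hilbert, \"Uber die Darstellung definiter Formen als Summe von Formenquadraten, \emph{Math. Ann.} 32 (1888), 342--350.

\bibitem{knutson} A. Knutson, The symplectic and algebraic geometry of Horn's problem, \emph{Linear Algebra Appl.} 319 (2000), 61--81.

\bibitem{koldobskii} A. L. Koldobskii, Convolution equations in certain Banach spaces, \emph{Proc. Amer. Math. Soc.} 111 (1991), 755--765.

\bibitem{krs} S. A. Kruglyak, V. I. Rabanovich and Yu. S. Samo\u{\i}lenko, On sums of projections, \emph{Funct. Anal. Appl.} 36 (2002), 182--195.

\bibitem{kr} S. A. Kruglyak and A. V. Roiter, Locally scalar graph representations in the category of Hilbert spaces, \emph{Funct. Anal. Appl.} 39 (2005), 91--105.

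\bibitem{lpr} A. S. Lewis, P. A. Parrilo and M. V. Ramana, The Lax conjecture is true, \emph{Proc. Amer. Math. Soc.} 133 (2005), 2495--2499.

\bibitem{mps} L. Man\v{c}inska, J. Prakash and C. Schafhauser, Constant-sized robust self-tests for states and measurements of unbounded dimension, \emph{Comm. Math. Phys.} 405 (2024).

\bibitem{neyman} A. Neyman, Representation of $L_{p}$-norms and isometric embedding in $L_{p}$-spaces, \emph{Israel J. Math.} 48 (1984), 129--138.

\bibitem{prt} L. P\u{a}unescu, F. R\u{a}dulescu and A. Thom, The Bessis--Moussa--Villani conjecture in finite von Neumann algebras, arXiv:2611.23122 (2026).

\bibitem{rv} O. Regev and T. Vidick, Bounds on dimension reduction in the nuclear norm, arXiv:1901.09480 (2019).

\end{thebibliography}

\end{document}
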